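\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\HG}{\mathrm{HG}}
\newcommand{\HGP}{\mathrm{HG}_{\mathrm P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sur}{sur}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\title{Proper Hat Guessing on Books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The proper hat-guessing number, introduced by Adriaensen et al., measures the hat-guessing game on a graph when adjacent players must receive different colors. We determine it for all book graphs with sufficiently many pages: if the spine has $k\ge3$ vertices, it equals $1+k^2+\sum_{i=1}^k i^i$. This answers a question of Adriaensen et al.\ whose exact answer was known only for $k=1$ and, by work of Zhai, for $k=2$. It also gives the best possible bound on the proper hat-guessing number in terms of the vertex cover number.
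\end{abstract}

\section{Introduction}\label{sec-intro}

In the hat-guessing game of Butler, Hajiaghayi, Kleinberg, and Leighton~\cite{butler}, a player stands at each vertex of a graph $G$, and an adversary gives each player a hat in one of $q$ colors. Every player then names a color, using only the hats on the neighboring vertices and a strategy that was fixed in advance and is known to the adversary. The team \emph{wins} if somebody names the color of their own hat. The largest $q$ for which the team can force a win is denoted $\HG(G)$. We study a variant due to Adriaensen et al.~\cite{proper}, in which the hats must form a proper coloring.

\begin{definition}
The \emph{proper hat-guessing number} $\HGP(G)$ is the largest $q$ for which some strategy wins against every proper coloring of $G$ with $q$ colors.
\end{definition}

The restriction can help the players considerably. While $\HG(K_n)=n$, it is shown in~\cite{proper} that $\HGP(K_n)=2n-1$. That paper also proves that $\HGP(T)=4$ for every tree $T$ on at least three vertices, and that
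\begin{equation}\label{eq-compare}
\HG(G)\le \HGP(G)<\chi(G)\bigl(\HG(G)+1\bigr)
\end{equation}
for all $G$.

The \emph{book} $B_{k,n}$ consists of a $k$-clique, the \emph{spine}, completely joined to an independent set of $n$ vertices, the \emph{pages}. In the ordinary game, books are well understood. Put
\[
m_k=1+\sum_{i=1}^k i^i,
\]
so that $m_1,\dots,m_4$ are $2,6,33,289$. Gadouleau~\cite{gadouleau} proved that $\HG(B_{k,n})\le m_k$. Following lower bounds of Bosek, Dudek, Farnik, Grytczuk, and Mazur~\cite{bosek} and of He and Li~\cite{heli}, equality for large $n$ was established by He, Ido, and Przybocki~\cite{hip}.

By~\eqref{eq-compare}, $\HGP(B_{k,n})$ is also bounded in terms of $k$, and Adriaensen et al.\ raised the problem of estimating its maximum over $n$. For $k=1$ the book is a star and the maximum is $4$. Zhai~\cite{zhai} expressed the maximum as an extremal constant $C_k$, proved that it is attained for all large $n$, and showed that $C_2=11$. For $k\ge3$, the lower bound from the ordinary game and Zhai's box bound give
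\[
m_k\le C_k\le k^k+k^{k-1}+k^2+1,
\]
which leaves a gap of order $k^{k-1}$. Our main result determines $C_k$ in every remaining case.

\begin{theorem}\label{thm-main}
Let $k\ge3$. For every $n$ we have
\[
\HGP(B_{k,n})\le 1+k^2+\sum_{i=1}^k i^i,
\]
and equality holds once $n$ is large enough in terms of $k$.
\end{theorem}

Thus properness is worth exactly $k^2$ extra colors to the players on a large book. The first new values are $C_3=42$, $C_4=305$, and $C_5=3439$. For $k=1,2$ the true value is one more than the formula.

A graph with a vertex cover of size $k$ is a subgraph of some $B_{k,n}$, and a winning strategy on a subgraph also wins on the whole graph. This gives the proper analogue of Gadouleau's bound.

\begin{corollary}
For $k\ge3$, the largest proper hat-guessing number of a graph with a vertex cover of size $k$ is $m_k+k^2$.
\end{corollary}

The constant $C_k$ involves both the size of a point set and the number of colors it uses. The work lies in showing that one cannot profitably save colors by adding points, so we need to understand sets that are only close to the smallest possible size. Our method is to delete a single slice of such a set and apply the sharp projection inequality of Lev and Rudnev~\cite{lev} both to the slice and to what remains. This rules out slices of intermediate size.

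Section~\ref{sec-cover} recalls the geometric form of the problem and proves the upper bound. Section~\ref{sec-long} contains the main argument, which proves the lower bound for $k\ge5$ and part of it for $k=4$. Section~\ref{sec-short} treats the remaining cases, and Section~\ref{sec-concl} lists some questions. The numerical estimates are collected in the appendix.

\section{Non-coverable Sets}\label{sec-cover}

We write $[q]=\{0,\dots,q-1\}$ and regard a coloring of the spine as a point of $\N^k$. All point sets are finite, and a \emph{line} is always parallel to a coordinate axis.

\begin{definition}
A set $P\subset\N^k$ is \emph{coverable} if it is a union $P_1\cup\dots\cup P_k$ in which no line in direction $i$ contains two points of $P_i$. It is \emph{proper} if each of its points has $k$ distinct coordinates. Its \emph{support} $\supp(P)$ is the set of all numbers that occur as a coordinate of a point of $P$. We let $C_k$ be the minimum of $|P|+|\supp(P)|$ over all proper non-coverable sets $P\subset \N^k$.
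\end{definition}

Coverable sets are exactly the sets of colorings on which the players of $K_k$ can guarantee a correct guess. The following reduction is due to Zhai~\cite{zhai}, and adapts the one used for the ordinary game in~\cite{bosek,heli}. We repeat its short proof.

\begin{lemma}[Zhai]\label{lem-zhai}
We have $\HGP(B_{k,n})\le C_k$ for all $n$, with equality for all sufficiently large $n$.
\end{lemma}
\begin{proof}
Suppose that $q>|P|+|\supp(P)|$ for a proper non-coverable set $P$, and rename colors so that $P\subseteq[q]^k$. Give each page a color that is neither in $\supp(P)$ nor among its at most $|P|$ guesses on $P$. With these colors fixed, the spine fails on some point of $P$, and the adversary wins.

Now let $q=C_k$. For each proper non-coverable $P\subseteq[q]^k$, reserve a page whose guesses on $P$ include all of the $q-|\supp(P)|\le|P|$ colors outside $\supp(P)$. Given the colors of the pages, let $T$ be the set of spine colorings that complete them to a proper coloring with every page wrong. If $T$ were not coverable, its reserved page would have a color outside $\supp(T)$, and would guess this color on some point of $T$. So $T$ is coverable. The spine players know $T$, and can therefore win.
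\end{proof}

Let $\pi_i$ be the projection that deletes coordinate $i$. The number of lines that meet a set $P\subset \N^j$ is $\sigma(P)=\sum_{i=1}^j|\pi_i(P)|$.

\begin{definition}
The \emph{surplus} of $P$ is $\sur(P)=|P|-\sigma(P)$. We write $g_j(x)$ for the largest surplus of a set of $x$ points in $\N^j$.
\end{definition}

We use two results from~\cite{hip}. The first is an application of Hall's theorem~\cite{hall} to the incidences between points and lines.

\begin{lemma}[He, Ido, and Przybocki]\label{lem-hip}
A set is coverable if and only if none of its subsets has positive surplus. Moreover, $g_j(x)\le0$ whenever $x<m_j$.
\end{lemma}

Lev and Rudnev~\cite[Theorem~1]{lev} proved that $\sigma$ is minimized by initial segments of the cube order; see also the earlier work of Frankl, F\"uredi, and Kalai~\cite{ffk}. Such a segment consists of a box with nearly equal sides, together with a lower-dimensional initial segment placed against one face. In terms of surplus, their theorem says the following.

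\begin{lemma}[Lev and Rudnev]\label{lem-lr}
Let $j\ge2$, and let $B\subset\N^j$ be a box whose sides all have length $K$ or $K+1$, with at least one side of length $K$. Then
\[
g_j(|B|+u)=\sur(B)+g_{j-1}(u)\qquad\text{for }0\le u\le |B|/K.
\]
\end{lemma}

In particular $g_2(x)=x-\lceil2\sqrt x\,\rceil$. We also need two simpler facts. The Loomis--Whitney inequality~\cite{loomis} and the inequality of arithmetic and geometric means give, for $j\ge2$,
\begin{equation}\label{eq-lw}
g_j(x)\le G_j(x):=x-jx^{1-1/j}.
\end{equation}
The function $G_j$ is convex on $[0,\infty)$, nonpositive on $[0,j^j]$, and increasing on $[j^j,\infty)$. Also, by placing two sets so that no line meets both, we see that
\begin{equation}\label{eq-super}
g_j(x)+g_j(y)\le g_j(x+y)\qquad(j\ge2).
\end{equation}

For the upper bound we take the smallest non-coverable set described in~\cite{hip} and color it economically.

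\begin{lemma}\label{lem-upper}
For $k\ge3$, we have $C_k\le m_k+k^2$.
\end{lemma}
\begin{proof}
Let $S_1=[2]$ and $S_j=[j]^j\cup(S_{j-1}\times\{j\})$ for $j\ge2$. The cube $[j]^j$ has surplus $0$. Since $S_{j-1}\subseteq[j]^{j-1}$, the added layer meets no new line in direction $j$. By induction, $|S_j|=m_j$ and $\sur(S_j)=1$, so $S_k$ is not coverable.

We now rename values, using $k^2$ colors $(i,v)$ with $1\le i\le k$ and $v\in[k]$. Replace the value $v\in[k]$ in coordinate $i$ by $(i,v)$. The only other value that occurs is the value $k$ in coordinate $k$, and we replace it by $(1,k-1)$. The renaming is injective in each coordinate, so it preserves the surplus. A point of $S_k$ with last coordinate $k$ lies in the layer $S_{k-1}\times\{k\}$, and since $k\ge3$ its first coordinate is at most $k-2$. Hence the renamed set is proper.
\end{proof}

\section{Long Spines}\label{sec-long}

For the lower bound it is enough to consider minimal obstructions.

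\begin{definition}
A set $P\subset\N^k$ is \emph{critical} if it has positive surplus and no smaller subset of it does. A \emph{slice} of $P$ in direction $i$ is a nonempty set of the form $\{x\in P:x_i=a\}$. When we measure $\sigma$ or the surplus of a slice, we regard it as a subset of $\N^{k-1}$.
\end{definition}

A line in a direction other than $i$ meets at most one slice in direction $i$. Therefore, for every set $P$,
\begin{equation}\label{eq-slices}
\sur(P)=\sum_{Q}\sur(Q)-|\pi_i(P)|,
\end{equation}
where $Q$ runs over the slices in direction $i$. Deleting a slice cannot enlarge $\pi_i(P)$, so every slice $Q$ satisfies
\begin{equation}\label{eq-delete}
\sur(P\setminus Q)\ge\sur(P)-\sur(Q).
\end{equation}

\begin{lemma}\label{lem-critical}
Let $P\subset\N^k$ be proper and critical, with $k\ge2$. Then $\sur(P)=1$, no line contains exactly one point of $P$, every slice has at least $m_{k-1}$ points, and $|\supp(P)|\ge2k$.
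\end{lemma}
\begin{proof}
Deleting a point lowers the surplus by at most one, and does not lower it if the point is alone on some line. This proves the first two assertions. By~\eqref{eq-delete} every slice has positive surplus, so the third follows from Lemma~\ref{lem-hip}. If $|\supp(P)|\le2k-1$, then properness allows at most $k$ points of $P$ on each line. Each point is on $k$ lines, so we would have $\sigma(P)\ge|P|$.
\end{proof}

Suppose for a contradiction that $C_k<m_k+k^2$ for some $k\ge3$. By Lemma~\ref{lem-hip} this is witnessed by a proper critical set $P$, which we fix for this section and the next. Write $N=|P|=m_k+t$ and $s=|\supp(P)|$. Lemmas~\ref{lem-hip} and~\ref{lem-critical} give
\begin{equation}\label{eq-t}
0\le t\le k^2-2k-1\qquad\text{and}\qquad s\le k^2-1-t.
\end{equation}
We abbreviate
\[
M=k^{k-1},\qquad h=k^{k-2},\qquad \mu=m_{k-1}+t,\qquad g=g_{k-1},
\]
so that $N=k^k+\mu$. The box $[k-1]\times[k]^{k-1}$ has $k^k-M$ points and surplus $-h$, so Lemma~\ref{lem-lr} gives
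\begin{equation}\label{eq-top}
g_k(k^k-M+y)=-h+g(y)\qquad\text{for }0\le y\le M.
\end{equation}

The next lemma contains all of the arithmetic needed for the main argument. It is proved in the appendix.

\begin{lemma}\label{lem-num}
Suppose that $k\ge5$ and put $r=2h/5$, or suppose that $k=4$ and $t\le4$ and put $r=3$. Then the following hold.
\begin{enumerate}
\item[(a)] If $x,y\ge\mu+r$ are integers with $x+y=M+\mu$, then $g(x)+g(y)\le h$.
\item[(b)] If $0\le x<\mu+r$ is an integer, then $g(x)\le h/3$.
\item[(c)] We have $r\le h$, $\ \mu+r\le\frac32m_{k-1}$, $\ \mu+2r\le M$, and $(k+1)(M-r)\ge N$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem-long}
The set $P$ cannot have $k\ge5$, nor can it have $k=4$ and $t\le4$.
\end{lemma}
\begin{proof}
Assume otherwise, and take $r$ from Lemma~\ref{lem-num}. Call a slice \emph{small} if it has fewer than $\mu+r$ points and \emph{large} if it has more than $M-r$ points.

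\begin{claim}
Every slice of $P$ is small or large.
\end{claim}
\begin{proof}
Suppose that a slice $Q$ has $x$ points, where $\mu+r\le x\le M-r$. Put $y=M+\mu-x$, so that $\mu+r\le y\le M$. The set $P\setminus Q$ has $k^k-M+y$ points. By~\eqref{eq-delete} and~\eqref{eq-top},
\[
1-g(x)\le\sur(P\setminus Q)\le-h+g(y).
\]
This contradicts Lemma~\ref{lem-num}(a).
\end{proof}

\begin{claim}
Counting all directions together, $P$ has at most one small slice.
\end{claim}
\begin{proof}
Let $Q_1,Q_2$ be two small slices, and put $a=|Q_1|$ and $b=|Q_2\setminus Q_1|$. If they have the same direction, then $b=|Q_2|$. Otherwise, let $i$ be the direction of $Q_1$. A line in direction $i$ that meets $Q_2$ contains at least two points of $Q_2$ by Lemma~\ref{lem-critical}, and at most one of them is in $Q_1$. In both cases $b\ge|Q_2|/2$. Lemmas~\ref{lem-critical} and~\ref{lem-num}(c) now give
\[
\mu+r\le\tfrac32m_{k-1}\le a+b<2\mu+2r\le M+\mu.
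\]
So $c=M+\mu-a-b$ lies between $0$ and $M$. The set $Q_2\setminus Q_1$ is a slice of $P\setminus Q_1$, and we may apply~\eqref{eq-delete} twice. Together with~\eqref{eq-top}, this yields
\[
1-g(a)-g(b)\le\sur\bigl(P\setminus(Q_1\cup Q_2)\bigr)\le-h+g(c).
\]
Thus $g(a)+g(b)+g(c)\ge h+1$. If $c<\mu+r$, this contradicts Lemma~\ref{lem-num}(b). If $c\ge\mu+r$, then~\eqref{eq-super} gives $g(a+b)+g(c)\ge h+1$, which contradicts Lemma~\ref{lem-num}(a).
\end{proof}

Let $P'$ be obtained from $P$ by deleting its small slice, if there is one. Then
\[
|P'|>N-\mu-r\ge k^k-h.
\]
Let $A_i$ be the set of colors whose slice of $P$ in direction $i$ is large. By the two claims, $P'\subseteq A_1\times\dots\times A_k$. Since $(k+1)(M-r)\ge N$, each $A_i$ has at most $k$ elements. If one of them had fewer, we would get $|P'|\le k^k-M$, so all of them have exactly $k$. If two of them had a color in common, then at least $k^{k-2}=h$ points of the product would have a repeated coordinate, and we would get $|P'|\le k^k-h$. Hence the $A_i$ are pairwise disjoint. It follows that $s\ge k^2$, contrary to~\eqref{eq-t}.
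\end{proof}

\section{Short Spines}\label{sec-short}

By~\eqref{eq-t}, the cases that remain are $k=3$, and $k=4$ with $5\le t\le7$. Let $L_i$ be the set of colors used by $P$ in coordinate $i$, and let $U_i=|\pi_i(P)|$. There are $|L_i|$ slices in direction $i$, each with at most $U_i$ points. Since $\sur(P)=1$, we have $\sum_iU_i=N-1$, and~\eqref{eq-slices} becomes
\begin{equation}\label{eq-sum}
\sum_Q\sur(Q)=U_i+1,\qquad\text{or equivalently}\qquad\sum_Q\sigma(Q)=N-1-U_i,
\end{equation}
with $Q$ running over the slices in direction $i$.

\begin{lemma}\label{lem-three}
The set $P$ cannot have $k=3$.
\end{lemma}
\begin{proof}
Here $33\le N\le35$ and $s\le8$, and every slice has at least $6$ points. A slice with $x$ points has $\sigma\ge\lceil2\sqrt x\,\rceil$. For $6\le x\le17$ one checks that
\begin{equation}\label{eq-plane}
\lceil2\sqrt x\,\rceil\ge x/3+3,
\end{equation}
except at $x=16$, where the inequality fails by $1/3$. In any one direction, at most one slice has $16$ points.

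Suppose that $|L_i|\ge4$. Then the slices in direction $i$ have at most $17$ points each, and~\eqref{eq-sum} and~\eqref{eq-plane} give $U_i<11$. So none of these slices has $16$ points, and in fact
\[
U_i\le 2N/3-1-3|L_i|.
\]
If $|L_i|\ge5$, then $|L_i|=5$ and $6\le U_i\le7$. Each of the five slices then has surplus at most $1$, contradicting~\eqref{eq-sum}. Hence $|L_i|=4$. Since also $U_i\ge N/4$, we get $U_i=9$ if $N\le34$, and $U_i\in\{9,10\}$ if $N=35$.

Next suppose that two directions have four slices, say directions $1$ and $2$. Then $14\le U_3\le16$. The previous paragraph gives $|L_3|\le3$, and $2\cdot16<N$ gives $|L_3|=3$. Applying~\eqref{eq-sum} and~\eqref{eq-plane} in direction $3$, we obtain
\[
U_1+U_2\ge N/3+9-1/3.
\]
The right side exceeds $18$ when $N\in\{33,34\}$ and exceeds $20$ when $N=35$, which is a contradiction.

So at most one $L_i$ has four elements and the others have at most three. Since $N\ge33$, their sizes are $3,3,4$ in some order. As $s\le8$, we have $\sum_{i<j}|L_i\cap L_j|\ge2$. Each color in $L_i\cap L_j$ excludes from $P$ an entire line of the box $L_1\times L_2\times L_3$. Two such lines together contain at least five points, so $N\le31$, a contradiction.
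\end{proof}

For $k=4$ we need values of $g_3$. Lemma~\ref{lem-lr} gives $g_3(b+u)=g_3(b)+g_2(u)$ whenever $b$ is one of
\[
27,\ 36,\ 48,\ 64,\ 80,\ 100
\]
and $b+u$ is at most the next number in this list (at most $125$ for $b=100$). The values of $g_3$ at these six numbers are $0,3,8,16,24,35$. In particular, we get the following table.
\begin{center}
\begin{tabular}{c|*{15}{c}}
$x$&33&34&35&36&37&38&39&40&41&42&43&44&45&46&47\\
$g_3(x)$&1&1&2&3&2&2&2&3&3&4&4&5&6&6&7\\
\hline
$x$&48&49&50&51&52&53&54&55&56&57&58&59&60&61&\\
$g_3(x)$&8&7&7&7&8&8&9&9&10&11&11&12&13&13&
\end{tabular}
\end{center}
Since $g_2(u)\le u/2$ for $u\le16$ and $g_2(u)\le u/2+1$ for $u\le20$, we also get
\begin{equation}\label{eq-line}
g_3(x)\le(x-30)/2\qquad\text{for }33\le x\le109.
\end{equation}

\begin{lemma}\label{lem-four}
The set $P$ cannot have $k=4$ and $5\le t\le7$.
\end{lemma}
\begin{proof}
Here $294\le N\le296$ and $s\le10$, and every slice has at least $33$ points.

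\begin{claim}
Every slice has at most $109$ points, and $|L_i|\le5$ for all $i$. If $|L_i|=5$, then every slice in direction $i$ has at most $72$ points.
\end{claim}
\begin{proof}
Fix $i$, and let $z$ be the largest size of a slice in direction $i$. By~\eqref{eq-sum}, the surpluses of these slices add up to at least $z+1$. So~\eqref{eq-lw} gives $296(1-3z^{-1/3})-z\ge1$. The left side is decreasing for $z\ge72$ and is less than $1$ at $z=110$, so $z\le109$. Now~\eqref{eq-line} gives
\[
z+1\le148-15|L_i|.
\]
For $|L_i|=5$ this says that $z\le72$. If $|L_i|\ge7$, then $z\le42$. There are at most eight slices, each of surplus at most $4$, and $32<z+1$, a contradiction. If $|L_i|=6$, then $49\le z\le57$. By the table, the ratio of surplus to size for each slice is at most $1/6$ if $z\le55$, at most $10/56$ if $z=56$, and at most $11/57$ if $z=57$. In each case $296$ times this ratio is less than $z+1$, again a contradiction.
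\end{proof}

We finish by estimating line lengths in two ways. For $x\in P$, let $\ell_i(x)$ be the number of points of $P$ on the line through $x$ in direction $i$. Let $E$ be the average of $\sum_i\ell_i(x)$ over $x\in P$. The average of $\sum_i1/\ell_i(x)$ is $\sigma(P)/N<1$, so $E>16$ by the Cauchy--Schwarz inequality.

Put $\Lambda=\sum_i|L_i|\le20$. For $a\in\supp(P)$, let $\nu(a)$ be the number of sets $L_i$ that contain $a$, and let $w(a)$ be the fraction of points of $P$ that have $a$ as a coordinate. Then $\sum_a\nu(a)=\Lambda$ and $\sum_aw(a)=4$. By properness, $\ell_i(x)\le|L_i|-|\{j\ne i:x_j\in L_i\}|$. Summing over $i$ and averaging, we get
\[
E\le\Lambda-\sum_aw(a)(\nu(a)-1)=\Lambda-4-\sum_aw(a)(\nu(a)-2).
\]
Let $p\le10$ be the number of colors with $\nu(a)=1$. By the claim, these colors have $w(a)\le W$, where we may take $W=0.38$ in general and $W=1/4$ if $\Lambda=20$. A color with $\nu(a)\ge3$ has $w(a)\ge99/296>1/3$, and
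\[
\sum_{\nu(a)\ge3}(\nu(a)-2)=\Lambda-2s+p\ge\Lambda-20+p.
\]
Therefore
\[
E\le\Lambda-4+Wp-\tfrac13(\Lambda-20+p)=16-\tfrac23(20-\Lambda)+\bigl(W-\tfrac13\bigr)p.
\]
The right side is at most $16$ both when $\Lambda=20$ and when $\Lambda\le19$. This contradicts $E>16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Lemmas~\ref{lem-long}, \ref{lem-three}, and~\ref{lem-four} exclude every possibility for $P$. Hence $C_k\ge m_k+k^2$ for all $k\ge3$, and Lemma~\ref{lem-upper} gives the reverse inequality. The theorem now follows from Lemma~\ref{lem-zhai}.
\end{proof}

\section{Concluding Remarks}\label{sec-concl}

The strategy in Lemma~\ref{lem-zhai} uses a separate page for each non-coverable set, which is surely wasteful. For $k=2$, Zhai~\cite{zhai} showed that $4\times10^8$ pages are enough to win with $11$ colors.

\begin{question}
How fast does the least $n$ with $\HGP(B_{k,n})=m_k+k^2$ grow with $k$?
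\end{question}

For $k\ge3$, Lemma~\ref{lem-upper} shows that $k^2$ colors suffice for a proper non-coverable set of the minimum size $m_k$, and our lower bound shows that they are necessary. At the other extreme, the set of all proper points of $[2k]^k$ is non-coverable, and by Lemma~\ref{lem-critical} no proper non-coverable set uses fewer colors.

\begin{question}
For $2k\le s<k^2$, what is the smallest size of a proper non-coverable subset of $[s]^k$?
\end{question}

The ratio $\HGP/\HG$ is close to $2$ for large cliques and equals $2$ for trees on at least three vertices. By Theorem~\ref{thm-main}, it is close to $1$ for books with a long spine and many pages. None of these families suggests that the factor $\chi(G)$ in~\eqref{eq-compare} is needed.

\begin{question}
Is $\HGP(G)/\HG(G)$ bounded by an absolute constant?
\end{question}

\section{Appendix}

This appendix proves Lemma~\ref{lem-num}. In part (a) we may assume $x\ge y$, and we write $x=M-\rho$ and $y=\mu+\rho$ with $r\le\rho\le(M-\mu)/2$. The box $[k-1]\times[k]^{k-2}$ has $M-h$ points and surplus $h-2h/k$. So Lemma~\ref{lem-lr} and~\eqref{eq-lw} give
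\begin{equation}\label{eq-ripple}
g(M-\rho)\le h-\frac{2h}{k}+G_{k-2}(h-\rho)\qquad\text{for }0\le\rho\le h.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem-num} for $k=4$]
We have $M=64$, $h=16$, $r=3$, and $33\le\mu\le37$. Part (c) is immediate. Part (b) holds because $g_3(x)\le3$ for $x\le39$. In part (a) we have $x\le61$ and $x+y\le101$. If $x\le53$, then both terms are at most $8$. The other cases are read off from the table in Section~\ref{sec-short}.
\begin{center}
\begin{tabular}{c|*{8}{c}}
$x$&54&55&56&57&58&59&60&61\\
\hline
$g_3(x)$&9&9&10&11&11&12&13&13\\
$\max_{y\le101-x}g_3(y)$&7&6&6&5&4&4&3&3
\end{tabular}
\end{center}
In each column the two values add up to at most $16$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-num} for $k=5$]
We have $M=625$, $h=125$, $r=50$, and $289\le\mu\le303$. Part (c) is immediate, and (b) follows from $G_4(353)<27.3$. By integrality, it is enough in (a) to show that $g(x)+g(y)<126$.

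If $50\le\rho\le124$, then~\eqref{eq-ripple} gives
\[
g(x)+g(y)\le75+G_3(125-\rho)+G_4(303+\rho).
\]
The right side is convex in $\rho$. It is less than $75+21.7+27.3$ at $\rho=50$ and less than $75-2+51.3$ at $\rho=124$, so it is less than $126$ throughout.

If $\rho\ge125$, then $x$ and $y$ both lie between $400$ and $500$. Apply Lemma~\ref{lem-lr} to the $4\times4\times5\times5$ box, which has surplus $40$. For $0\le u\le100$ we obtain
\[
g_4(400+u)=40+g_3(u)\le40+u(1-3\cdot100^{-1/3})\le40+0.354u.
\]
Since $x+y-800\le128$, it follows that $g(x)+g(y)\le80+0.354\cdot128<126$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-num} for $k\ge6$]
Put $d=k-1$ and $G=G_d$. We first show that
\begin{equation}\label{eq-mu}
\mu-d^d=m_{k-2}+t\le h/4.
\end{equation}
For $k=6$ this follows from $289+23\le324$. For $k\ge7$, the bound $m_j\le j^j+j^{j-1}$, which holds for $j\ge2$ by induction, gives
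\[
m_{k-2}\le\tfrac65(1-2/k)^{k-2}h\le\tfrac65(5/7)^5h<0.23h.
\]
Since $t<k^2\le h/343$, this proves~\eqref{eq-mu}.

We have $M/e<d^d\le(5/6)^5M$ and $h\le M/6$. Hence $m_{k-1}>2h$ and $\mu\le0.45M$. Part (c) follows, because
\[
t+r\le0.65h<m_{k-1}/2,\qquad 2r\le 0.14M,\qquad (k+1)r\le0.55M\le M-\mu.
\]

For the other parts we expand $G$ about $d^d$ and about $M$. Direct calculation gives
\[
G(d^d)=0,\qquad G'(d^d)=1/d,\qquad G(M)=h,\qquad G'(M)=2/k,
\]
and $G''(v)\le(d-1)/(d^2v)$ for $v\ge d^d$. Also $1/d\le1.2/k$ and
\[
\frac{d-1}{d}\cdot\frac{h}{d^d}<\frac{e(k-2)}{k(k-1)}<0.37.
\]
So for $\beta\ge0$, Taylor's theorem gives $G(d^d+\beta h)\le1.2\beta(1+0.185\beta)h/k$. By~\eqref{eq-mu} we may take $\beta=0.65$ and $\beta=1.25$ to get
\begin{equation}\label{eq-low}
G(\mu+r)<0.9\,\frac hk\qquad\text{and}\qquad G(\mu+h)<1.85\,\frac hk.
\end{equation}
The first of these implies (b). Since $M-h=dh\ge d^d$, Taylor's theorem at $M$ gives
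\begin{equation}\label{eq-high}
G(M-h)\le h-\frac{2h}{k}+\frac{h}{2d^2}\le h-1.88\,\frac hk.
\end{equation}
Finally, using $(5/3)^{1/(k-2)}\ge1+\ln(5/3)/(k-2)$,
\begin{equation}\label{eq-mid}
G_{k-2}(h-r)=\frac{3h}{5}\Bigl(1-\frac{k-2}{k}\Bigl(\frac53\Bigr)^{1/(k-2)}\Bigr)\le\frac{3h}{5}\cdot\frac{2-\ln(5/3)}{k}<0.9\,\frac hk.
\end{equation}

We can now prove (a). If $r\le\rho\le h$, then by~\eqref{eq-ripple},
\[
g(x)+g(y)\le h-\frac{2h}{k}+G_{k-2}(h-\rho)+G(\mu+\rho).
\]
The right side is convex in $\rho$. It is less than $h$ at $\rho=r$ by~\eqref{eq-low} and~\eqref{eq-mid}, and at $\rho=h$ by~\eqref{eq-low}. So it is less than $h$ on the whole interval. If $h\le\rho\le(M-\mu)/2$, then convexity of $G$, together with~\eqref{eq-low} and~\eqref{eq-high}, gives
\[
g(x)+g(y)\le G(M-\rho)+G(\mu+\rho)\le G(M-h)+G(\mu+h)<h.\qedhere
\]
\end{proof}

\end{document}
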